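\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Oe}{\Omega^\epsilon}

\begin{document}

\title{Optimal estimates for the boundary and internal layers of vector Allen-Cahn minimizers under no symmetry hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of the layers in two Dirichlet problems for the vector Allen-Cahn energy introduced by Alikakos and Fusco. In the planar problem the datum is a well $a_+$ on two parallel segments of length $l$ at distance $h$, and a well $a_-$ elsewhere. For all $l$ and $h$, including $l=h$, the minimal energy is $2\sigma\min\{l,h\}+O(\eps)$. Every minimizer has either two internal layers, within $O(\eps)$ of straight segments, or two layers of width $O(\eps)$ whose distance from the boundary is of exact order $\eps|\ln\eps|$. We assume no symmetry, and no uniqueness or nondegeneracy of the heteroclinic connections. If the connection is unique and nondegenerate and the potential is $C^{2,\alpha}$, we locate the boundary layer up to $o(\eps)$ by an explicit solution of Liouville's equation. Both configurations always exist as local minimizers. For constant data in $\R^n$ the boundary layer has thickness $O(\eps)$.
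\end{abstract}

\section{Introduction}
This paper is about minimizing solutions of the system
\begin{equation}\label{system}
\eps^2\Delta u-W_u(u)=0,\qquad u:\Omega\subset\R^n\to\R^m,
\end{equation}
for a potential with several wells. We always assume
\begin{description}
\item[h$_1$] $W\in C^2(\R^m)$ is nonnegative and $\{W=0\}=A$ is a finite set with at least two points. $W_{uu}(a)$ is positive definite for $a\in A$, and $W_u(u)\cdot u>0$ for $|u|>M$.
\end{description}
By a minimizer we mean a solution of
\begin{equation}\label{problem}
\min\{J^\eps_\Omega(v):v=g_\eps\text{ on }\partial\Omega\},\qquad
J^\eps_\Omega(v)=\int_\Omega\Big(\frac\eps2|\nabla v|^2+\frac1\eps W(v)\Big)dx,
\end{equation}
where $\Omega$ is a bounded domain and $|g_\eps|\le M$.

$\Gamma$-convergence \cite{B} and the density estimates (\cite{CC}, \cite[Chapter 5]{afs}) relate minimizers to minimal partitions, but give no rate in $\eps$. Alikakos and Fusco \cite{AF} obtained rates for two model problems, without symmetry, by matching upper and lower bounds for the energy. Their method has since been applied to junctions \cite{AG,AFG}; see \cite{SS,Fu} for related work. Geng \cite{G2} localized the interface at the natural scale $\eps$ for minimizers in a half plane (see \cite{G1} for the triple junction). He assumes, following Schatzman \cite{scha}, that the heteroclinic connections are unique and nondegenerate, and his theorem does not cover interfaces lying along the boundary. For second order expansions of the scalar energy with Dirichlet data see \cite{FKL}.

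We return to the two examples of \cite{AF} and prove estimates of optimal order under the hypotheses of that paper. In the first example the datum is constant.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$, $n\ge2$, be smooth, let $g_\eps\equiv p\notin A$, and let $\sigma^+$ be the least action of a path from $p$ to $A$. There are $k,K,C>0$ such that, for small $\eps$, each minimizer $u$ satisfies, for some $a\in A$,
\[
|u(x)-a|\le Ke^{-\frac k\eps d(x,\partial\Omega)},\quad x\in\Omega,\qquad
|J^\eps_\Omega(u)-\sigma^+\mathcal H^{n-1}(\partial\Omega)|\le C\eps.
\]
\end{theorem}
In \cite{AF} the decay starts at distance $C\eps^{1/(3(n-1))}$ from $\partial\Omega$, and the error in the lower bound for the energy is $C\eps^{1/3}$.

Our main results concern the second example. Fix $a_-\in A$. Let $\bar u:\R\to\R^m$ minimize the action $\int_\R(\frac12|v'|^2+W(v))$ among the paths from $a_-$ to $A\setminus\{a_-\}$ (see \cite[Theorem 2.1]{afs}). Let $\sigma$ be its action and $a_+=\bar u(+\infty)$. A \emph{minimal connection} is any path from $a_-$ to $a_+$ with action $\sigma$. As in \cite{AF} we assume
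\begin{description}
\item[h$_2$] $\Omega\subset\R^2$ is of class $C^{1,\alpha}$ and $\Omega\cap([0,l]\times[0,h])=[0,l]\times(0,h)$.
\item[h$_3$] $g_\eps=a_+$ on $(C_0\eps,l-C_0\eps)\times\{0,h\}$ and $g_\eps=a_-$ on $\partial\Omega\setminus((0,l)\times\{0,h\})$. The maps $g_\eps(\eps\,\cdot)$ are bounded in $C^{1,\alpha}$ uniformly in $\eps$.
\end{description}
Set $R=(0,l)\times(0,h)$. The following is proved in \cite{AF}.
\begin{itemize}
\item If $l<h$, the minimal energy lies between $2\sigma l-C\eps$ and $2\sigma l+C\eps|\ln\eps|^3$. There are boundary layers along the horizontal sides of $R$, whose thickness is at most $C\eps^{1/4}|\ln\eps|^{3/2}$ and is not $O(\eps)$.
\item If $l>h$, the minimal energy is $2\sigma h+O(\eps)$, and there are internal layers within $C\eps^{1/4}$ of the vertical sides.
\end{itemize}
The authors believed that the logarithm in the energy bound cannot be removed. They expected the internal layer to have thickness $O(\eps)$ and a heteroclinic profile, and both types of solution to exist as local minimizers for all $l,h$. They left the case $l=h$ open.

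Write $\hat x=\min\{x,l-x\}$ and $\hat y=\min\{y,h-y\}$.

\begin{theorem}\label{T2}
Assume $\mathbf h_1$--$\mathbf h_3$, with arbitrary $l,h>0$. There are $c,C,k,K>0$ such that, for small $\eps$, every minimizer $u$ satisfies
\begin{gather}
|J^\eps_\Omega(u)-2\sigma\min\{l,h\}|\le C\eps,\label{energy}\\
|u(z)-u_\Gamma(z)|\le Ke^{-\frac k\eps d(z,\Gamma)},\qquad z\in\Omega,\label{point}
\end{gather}
where $\Gamma$ and $u_\Gamma$ are as in one of the following two cases.
\begin{description}
\item[(B)] \emph{(The Boundary Layer Case)} $l\le h+C\eps$ and $\int_\Omega|u_x|^2\le C$. The set $\Gamma$ consists of two graphs $y=f_0(x)$ and $y=h-f_h(x)$. The functions $f_0,f_h$ are concave on $[0,l]$, vanish at $0$ and $l$, and satisfy
\begin{equation}\label{log}
c\,\eps\ln\Big(1+\frac{\hat x}\eps\Big)-C\eps\le f_0(x),f_h(x)\le C\eps\ln\Big(2+\frac{\hat x}\eps\Big).
\end{equation}
We have $u_\Gamma=a_+$ in the part of $R$ below the first graph or above the second, and $u_\Gamma=a_-$ elsewhere.
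\item[(I)] \emph{(The Internal Layer Case)} $h\le l+C\eps$ and $\int_\Omega|u_y|^2\le C$. We have $\Gamma=\{0,l\}\times[0,h]$, $u_\Gamma=a_+$ in $R$, and $u_\Gamma=a_-$ elsewhere.
\end{description}
\end{theorem}
Thus the logarithm can be removed from the energy, and the boundary layer has thickness of exact order $\eps|\ln\eps|$. Since $|\nabla u|\le C/\eps$, the scale $\eps$ in \eqref{point} is optimal. For $l=h$ no third type of minimizer appears; see also Remark \ref{square}.

Next we describe the profile and the exact position of the layers. Suppose that the minimal connection is unique up to translations, and normalize it by $\int_\R s|\bar u'(s)|^2ds=0$. If $W\in C^{2,\alpha}$, then $\bar u-a_+$ solves a linear system $w''=(W_{uu}(a_+)+O(e^{-cs}))w$. Levinson's theorem \cite[Theorem 1.3.1]{E} gives $\mu>0$ and $\xi\ne0$ with $W_{uu}(a_+)\xi=\mu^2\xi$ and
\begin{equation}\label{tail}
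\bar u(s)-a_+=e^{-\mu s}(\xi+o(1)),\qquad \bar u'(s)=-\mu e^{-\mu s}(\xi+o(1)),\qquad s\to+\infty.
\end{equation}

\begin{theorem}\label{T3}
Assume $\mathbf h_1$--$\mathbf h_3$ and that the minimal connection is unique up to translations.

\emph{(i)} In case \emph{(I)} there is an affine function $f$, with $|f|\le C\eps$ on $[0,h]$, such that
\[
u(x,y)=\bar u\Big(\frac{x-f(y)}\eps\Big)+o(1),\qquad (x,y)\in\Omega,\quad x\le \tfrac l2,\quad 0<y<h.
\]

\emph{(ii)} In case \emph{(B)} assume also that $W\in C^{2,\alpha}$ and that one of the following holds:
\begin{itemize}
\item[\emph{(a)}] $\mu^2$ is the smallest eigenvalue of $W_{uu}(a_+)$;
\item[\emph{(b)}] $\bar u'$ spans the kernel of $-\frac{d^2}{ds^2}+W_{uu}(\bar u)$ in $L^2(\R;\R^m)$.
\end{itemize}
Set
\[
f_*(x)=\frac\eps\mu\ln\Big(\frac{\gamma\, l}{\pi\eps}\sin\frac{\pi x}l\Big),\qquad \gamma=|\xi|\sqrt{\frac{2\mu^3}\sigma}.
\]
Then, for $0<x<l$ and $0\le y\le h/2$,
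\[
u(x,y)=\bar u\Big(\frac{f_*(x)-y}\eps\Big)+o(1),\qquad
u_y(x,0)=\frac{\pi}{l\sin(\pi x/l)}\Big(\sqrt{\frac{2\sigma}\mu}\,\frac\xi{|\xi|}+o(1)\Big).
\]
Here $o(1)$ tends to $0$, uniformly, as $\hat y/\eps\to\infty$ in \emph{(i)} and as $\hat x/\eps\to\infty$ in \emph{(ii)}. The symmetric statements hold for the other layer.
\end{theorem}
For $m=1$, uniqueness and (a) are automatic. For instance $W=\frac14(1-u^2)^2$ gives $\mu=\sqrt2$ and $\gamma=2\sqrt6$. The formula for $u_y(x,0)$ sharpens the statement $\eps u_y(x,0)\to0$ of \cite{AF}.

\begin{theorem}\label{T4}
Assume $\mathbf h_1$--$\mathbf h_3$, with arbitrary $l,h>0$. For small $\eps$, \eqref{system} has two solutions with datum $g_\eps$ that are local minimizers of $J^\eps_\Omega$ in the $L^\infty$ topology. Their energies are $2\sigma l+O(\eps)$ and $2\sigma h+O(\eps)$. They satisfy \eqref{point} and the conclusions of \emph{(B)} and \emph{(I)} respectively, apart from the inequalities between $l$ and $h$. Theorem \ref{T3} holds for them.
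\end{theorem}

The proof of Theorem \ref{T2} has two parts. First we bound the energy from below by pairing $u$ with a $1$-Lipschitz function, as in the duality for minimal connections of Brezis, Coron and Lieb \cite{BCL}. The error is $O(\eps)$, and varying the function confines the interface to thin ellipses around the sides of $R$. Then we follow the first moment of the stress tensor across the layer. This moment locates the layer up to $O(\eps)$, whichever connection the layer uses. Up to negligible terms it is affine for an internal layer, while for the boundary layer it solves
\[
-f''=\frac\eps{2\sigma}|u_y(x,0)|^2 .
\]
The conservation laws behind this are Gui's Hamiltonian identities \cite{Gui}, one of which is used in \cite{AF}, and the balancing formula for rotations, known from scalar multiple-end solutions \cite{KLP}. The Liouville equation solved by $f_*$ is a counterpart of the Toda system for interacting interfaces \cite{DKPW}.

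Some questions remain. Outside the hypotheses of Theorem \ref{T3} we obtain the order $\eps|\ln\eps|$ but not the constant in front of it. We do not decide whether the internal layer can be the global minimizer when $l=h$ exactly, and we do not treat versions of the second example in higher dimension.

In \S2 we collect the basic lemmas, and in \S3 we prove Theorem \ref{T1}. Theorem \ref{T2} is proved in \S\S4.1--4.5, Theorem \ref{T3} in \S4.6 and Theorem \ref{T4} in \S4.7.

\section{Basic Lemmas}
From now on we use the stretched variable $x/\eps$ and keep the names $u$ and $g$. We set
\[
\Oe=\eps^{-1}\Omega,\qquad e(u)=\tfrac12|\nabla u|^2+W(u),\qquad J_E(u)=\int_{E\cap\Oe}e(u),\qquad J=J_{\Oe},
\]
so that $J^\eps_\Omega=\eps^{n-1}J$. We write $J(w)$ and $J_{(t_1,t_2)}(w)$ also for the action of a path $w$. The positive constants $c,C,k$ may change from line to line and do not depend on $\eps$ or $u$.

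The maximum principle and linear theory give $|u|\le M$ and a uniform $C^{1,\alpha}$ bound up to the boundary \cite[Lemma 4.1]{AF}. Moreover $u$ is $C^2$ in the interior and up to flat parts of the boundary on which $g$ is constant.

Fix $\delta>0$ such that distinct wells are more than $4\delta$ apart and
\begin{equation}\label{delta}
W_u(p)\cdot(p-a)\ge c|p-a|^2\qquad\text{for }|p-a|\le2\delta,\ a\in A.
\end{equation}
Let $d_W(p,p')$ be the infimum of $\int\sqrt{2W(w)}|w'|$ over the paths from $p$ to $p'$. It is a metric that induces the usual topology, and it equals the infimum of the action. In particular
\begin{equation}\label{metric}
J_{(t_1,t_2)}(w)\ge d_W(w(t_1),w(t_2)),\qquad d_W(a_-,a)\ge d_W(a_-,a_+)=\sigma\quad\text{for }a\in A\setminus\{a_-\}.
\end{equation}
For $|p|\le M$ and $a\in A$ we have $W(p)+d_W(p,a)\le C|p-a|^2$.

The first lemma is the maximum principle of \cite{AF2}. We include the proof because it is needed again in \S4.7.

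\begin{lemma}\label{cut}
If $V\subset\Oe$ is open, $a\in A$ and $|u-a|\le\delta$ on $\partial V$, then $|u-a|\le\delta$ in $V$.
\end{lemma}
\begin{proof}
The map $\Psi(a+\rho\nu)=a+\min\{\rho,(2\delta-\rho)^+\}\nu$, $|\nu|=1$, is $1$-Lipschitz. By \eqref{delta}, $W(\Psi(p))\le W(p)$, with strict inequality if $\delta<|p-a|<2\delta$. If the lemma fails, $u$ takes such values on a nonempty open subset of $V$. Replacing $u$ by $\Psi(u)$ in $V$ then lowers the energy.
\end{proof}

We define the \emph{diffuse interface}
\[
\I=\{z\in\overline{\Oe}:d(u(z),A)>\delta\}\cup\{z\in\partial\Oe:g(z)\notin A\}.
\]
On a connected subset of $\overline{\Oe}\setminus\I$, $u$ stays within $\delta$ of a single well.

\begin{lemma}\label{decay}
$d(u(z),A)+|\nabla u(z)|\le Ce^{-kd(z,\I)}$ for $z\in\overline{\Oe}$.
\end{lemma}
\begin{proof}
Let $z\in\Oe$, $r=d(z,\I)>0$, and let $V$ be the component of $\Oe\cap B_r(z)$ containing $z$. For some $a\in A$ we have $|u-a|\le\delta$ in $V$ and $u=a$ on $\partial V\cap B_r(z)$. By \eqref{delta}, $\Delta|u-a|^2\ge\beta^2|u-a|^2$ in $V$ for some $\beta>0$. Compare with $\delta^2\sum_i\cosh(\beta(x_i-z_i))/\cosh(\beta r/\sqrt n)$. The gradient bound follows from local $C^{1,\alpha}$ estimates \cite[\S8.11]{GT}.
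\end{proof}

It is convenient to reverse the connection. We set $U(t)=\bar u(-t)$, and $\bar a(t)=a_+$ for $t<0$, $\bar a(t)=a_-$ for $t\ge0$. Then $\frac12|U'|^2=W(U)$, $\int_\R|U'|^2=\sigma$ and $|U-\bar a|+|U'|\le Ce^{-k|t|}$.

\begin{lemma}\label{oneD}
For each $\eta>0$ there are $\eta',t_*>0$ with the following property. Let $w:[t_1,t_2]\to\R^m$ satisfy $|w(t_1)-a_+|\le\eta'$, $|w(t_2)-a_-|\le\eta'$ and $J(w)\le\sigma+\eta'$. Then there is $t_0$ such that $|w(t)-\bar a(t-t_0)|\le\eta$ whenever $|t-t_0|\ge t_*$.
\end{lemma}
\begin{proof}
Choose $\theta>0$ such that distinct wells have $d_W$-distance greater than $5\theta$, and such that $d_W(p,a)\le4\theta$ implies $|p-a|\le\eta$ for $a\in A$. Take $\eta'\le\theta$ so small that the end values of $w$ are within $d_W$-distance $\theta$ of $a_+$ and $a_-$. Let $t_0$ be the last time at which $d_W(w,a_+)\le\theta$, and $t_0'$ the first later time at which $d_W(w,a_-)\le\theta$.

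Since $J_{(t_0,t_0')}(w)\ge\sigma-2\theta$, the action outside $(t_0,t_0')$ is at most $3\theta$. Hence $|w-a_+|\le\eta$ before $t_0$ and $|w-a_-|\le\eta$ after $t_0'$. If $w$ came within $d_W$-distance $\theta$ of a third well $a$ in between, \eqref{metric} would give $J(w)\ge d_W(a_+,a)+\sigma-4\theta>\sigma+\theta$. So $W(w)$ is bounded below on $(t_0,t_0')$ by a constant depending on $\theta$, and this bounds $t_0'-t_0$.
\end{proof}

\section{Example 1}
We use three facts from \cite[\S3]{AF}.
\begin{itemize}
\item The upper bound $J^\eps_\Omega(u)\le\sigma^+\mathcal H^{n-1}(\partial\Omega)+C\eps$ (Lemma 3.1 there).
\item There is $a\in A$ with $d_W(p,a)=\sigma^+$ such that
\[
D=\max\{d(x,\partial\Oe):|u(x)-a|\ge\delta\}
\]
satisfies $\eps D\to0$ (Theorem 3.4 there and Step 3 of its proof). We set $D=0$ if the set is empty.
\item If $d(u(x_0),A)\ge\delta$, $r\ge1$ and $B_r(x_0)\subset\Oe$, then
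\begin{equation}\label{density}
J_{B_r(x_0)}(u)\ge cr^{n-1}.
\end{equation}
This is a consequence of the density estimate \cite[Theorem 5.2]{afs} (Step 1 of the same proof).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that $D$ is bounded. Suppose that $D\to\infty$ along a sequence, and let $x_0$ be a point where the maximum is attained. Then $|u(x_0)-a|=\delta$. By Lemma \ref{decay}, $|u-a|+|\nabla u|\le Ce^{-kD}$ at distance at least $\frac32D$ from the boundary.

1. Let $w:[0,2D]\to\bar B_M$ satisfy $w(0)=p$ and $|w(2D)-a|\le Ce^{-kD}$. For a suitable $C'$ we have $X(w):=J(w)-\sigma^++C'e^{-kD}\ge0$. We claim that
\begin{equation}\label{fibre}
\int_0^{2D}|w-a|^2dt\le C(1+DX(w)),\qquad J_{(D/2,2D)}(w)\le CX(w)+\frac CD.
\end{equation}
Fix a small $\eta>0$. If $X(w)\ge\eta$, both inequalities are obvious. If $X(w)<\eta$, the action is bounded, so $d_W(w(t_1),a')\le\eta$ for some well $a'$ and some $t_1\le C$. Then $J_{(0,t_1)}(w)\ge\sigma^+-\eta$, and so $J_{(t_1,2D)}(w)\le2\eta$. For small $\eta$ this forces $a'=a$ and $|w-a|\le\delta$ on $[t_1,2D]$. There $|w-a|^2\le CW(w)$, which gives the first inequality. That inequality yields $t_2\le D/2$ with $|w(t_2)-a|^2\le C/D$. Hence $J_{(0,t_2)}(w)\ge\sigma^+-C/D$, and the second inequality follows.

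2. Fix a large $N$. In this proof $c$ and $C$ do not depend on $N$, and $o(\cdot)$ refers to $D\to\infty$ with $N$ fixed. Use coordinates $(y,t)$, where $t=d(x,\partial\Oe)$ and $y\in\R^{n-1}$ parametrizes $\partial\Oe$ as a graph over its tangent plane at the point nearest to $x_0$. Since $\eps D\to0$, energies computed in these coordinates on $\{|y|\le ND+1,\ 0\le t\le2D\}$ differ from the true ones by a factor $1+o(1)$. Set
\[
\X(r)=\int_{|y|<r}\Big(X(u(y,\cdot))+\frac12\int_0^{2D}|\nabla_yu|^2dt\Big)dy.
\]
Comparison with a map equal to $a$ at distance at least $1$ from the boundary of the cylinder $\{|y|<ND,\ 0<t<2D\}$ gives $\X(ND)\le C(ND)^{n-1}$.

Choose $w:[0,2D]\to\bar B_M$ with $w(0)=p$, $w=a$ on $[D,2D]$ and $J(w)\le\sigma^++o(1)$. By Step 1, $\int|w-a|^2\le C$. For $D\le r\le ND$ compare $u$ with
\[
\tilde u=u+\chi(y)\zeta(t)(w(t)-u).
\]
Here the cut-off $\chi$ passes from $1$ to $0$ in $r\le|y|\le r+1$, and $\zeta$ does so in $2D-1\le t\le2D$. A fibre with $|y|<r$ contributes at most $\sigma^++o(1)$ to the energy of $\tilde u$. A fibre with $r<|y|<r+1$ contributes at most $C+C\int(|\nabla u|^2+|u-a|^2)dt$. Minimality and \eqref{fibre} therefore give
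\[
\X(r)\le CD\big(\X(r+1)-\X(r)\big)+o(D^{n-1}).
\]
With $\theta=CD/(1+CD)$ this reads $\X(r)\le\theta\X(r+1)+(1-\theta)o(D^{n-1})$. By iteration,
\[
\X(D)\le\big(CN^{n-1}e^{-cN}+o(1)\big)D^{n-1}.
\]

3. The ball $B_{D/4}(x_0)$ lies in $\{|y|<D,\ D/2<t<2D\}$. From \eqref{density} and \eqref{fibre} we get $cD^{n-1}\le C\X(D)+CD^{n-2}$, which contradicts Step 2 if $N$ is large. Hence $D\le C$, and Lemma \ref{decay} gives the pointwise estimate.

4. On each normal segment of length $c/\eps$ the action is at least $\sigma^+-Ce^{-k/\eps}$, and $e(u)\le Ce^{-kt}$. The Jacobian of the normal coordinates is at least $1-C\eps t$. Integration over $\partial\Oe$ gives the lower bound for the energy.
\end{proof}

\section{Example 2}
We assume $\mathbf h_1$--$\mathbf h_3$ and set $L=l/\eps$, $H=h/\eps$, $\lambda=\min\{L,H\}$. From now on $R=(0,L)\times(0,H)$. Its corners are $P_1=(0,0),P_2,P_3,P_4$, in counterclockwise order.

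To a side $S=[P,P']$ of length $\Lambda$ we attach orthonormal coordinates $(s,t)$ in which $S=[0,\Lambda]\times\{0\}$. The half plane $t>0$ contains $R$ if $S$ is horizontal, and does not contain $R$ if $S$ is vertical. We write $\hat s=\min\{s,\Lambda-s\}$. The ellipse
\[
E_S(\rho)=\{z:|z-P|+|z-P'|\le\Lambda+\rho\}
\]
contains the discs of radius $\rho/2$ about $P$ and $P'$. Apart from points within distance $\rho$ of $P$ or $P'$, it lies in
\begin{equation}\label{thin}
\{0\le s\le\Lambda,\ t^2\le2\rho\hat s+\rho^2\}.
\end{equation}

Fix $\kappa>0$, independent of $\eps$, such that the four rhombi $\{|t|\le2\kappa\hat s\}$ meet only at the corners, and such that the two around the vertical sides lie in $\Oe$ apart from the corners of $R$. This is possible by $\mathbf h_2$. For a constant $r_0>C_0$, to be fixed in Proposition \ref{dich}, set
\[
Q_S=\begin{cases}\{\hat s\ge r_0,\ 0\le t\le\kappa\hat s\}&\text{if $S$ is horizontal},\\
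\{\hat s\ge r_0,\ |t|\le\kappa\hat s\}&\text{if $S$ is vertical}.\end{cases}
\]
We write $v(s,t)$ for $u$ in these coordinates. Integrals in $t$, and the action $J(v(s,\cdot))$, are taken over the section of $Q_S$ unless stated otherwise.

\subsection{The upper bound}
\begin{proposition}\label{upper}
For each pair of opposite sides, of length $\Lambda$, there is an admissible map with energy at most $2\sigma\Lambda+C$ that takes values in $A$ at distance greater than $C\Lambda^{1/3}$ from these sides. In particular $J(u)\le2\sigma\lambda+C$.
\end{proposition}
\begin{proof}
Let $\zeta$ be a smooth cut-off, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $r\ge1$ set $U_r=\bar a+\zeta(\cdot/r)(U-\bar a)$. Then $J(U_r)\le\sigma+Ce^{-kr}$ and $|U_r'|+|\partial_rU_r|\le Ce^{-k|t|}$.

Let $r(s)=\hat s^{1/3}$ and $r_*=\max\{8,C_0\}$. Along each of the two sides, in the part of $R$ where $\hat s\ge r_*$ and $|t|\le4r(s)$, define
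\[
\tilde u(s,t)=U_{r(s)}(t\mp2r(s)).
\]
The upper sign is for the horizontal pair and the lower sign for the vertical pair. Remove from $R$ the four corner squares of side $r_*$. In the remaining part of $R$ set $\tilde u=a_-$ for the horizontal pair and $\tilde u=a_+$ for the vertical pair. Outside $R$ set $\tilde u=a_-$.

This map agrees with $g$. Together with $g$ it prescribes uniformly Lipschitz values on the boundary of each corner square, so it extends to the squares with bounded energy. Each layer contributes at most
\[
\int_{\hat s\ge r_*}\big(\sigma+Ce^{-kr(s)}+Cr'(s)^2\big)ds\le\sigma\Lambda+C,
\]
because $r'(s)^2\le\hat s^{-4/3}$.
\end{proof}

\subsection{The lower bound}
Set $w_0=\min\{W(p):d(p,A)\ge\frac34\delta\}$ and $c_0=\min\{w_0,\frac\delta4\sqrt{2w_0}\}$.

\begin{lemma}\label{clear}
There is $\rho_0>0$ with the following property. Let $\max\{2,C_0\}\le\rho\le\rho_0/\eps$, and let $z\in\overline{\Oe}$ have distance at least $2\rho$ from the corners. If $J_{B_\rho(z)}(u)<c_0\rho/2$, then $z\notin\I$.
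\end{lemma}
\begin{proof}
Choose $\rho_0$ so that $\partial\Omega$ is a graph over the $x$ axis within distance $2\rho_0$ of each horizontal side, and so that each component of $\partial\Omega$ has diameter greater than $2\rho_0$. Then $g$ is a constant well on $\partial\Oe\cap B_\rho(z)$, if this set is nonempty. Extend $u$ to $B_\rho(z)\setminus\Oe$ by that constant.

There is $r\in(\rho/2,\rho)$ with $\int_{\partial B_r(z)}e(u)<c_0$. Suppose that $d(u,A)>\delta$ somewhere on this circle. Then either $d(u,A)\ge\frac34\delta$ on the whole circle, or $d(u,A)$ crosses $[\frac34\delta,\delta]$ along an arc. Each alternative costs at least $c_0$. So $u$ is within $\delta$ of one well on the circle. If the disc meets $\partial\Oe$, so does the circle, and this well is the boundary value. Now apply Lemma \ref{cut} to $B_r(z)\cap\Oe$.
\end{proof}

The function $\varphi=\min\{\sigma,d_W(a_-,u)\}$ is Lipschitz, and $|\nabla\varphi|\le\sqrt{2W(u)}|\nabla u|\le e(u)$. On $\partial\Oe$ it vanishes off the horizontal sides. On these sides it equals $\sigma$, except within distance $C_0$ of the corners. For Lipschitz $\psi$, Stokes' formula $\int_{\Oe}\nabla\varphi\wedge\nabla\psi=\int_{\partial\Oe}\varphi\,d\psi$ therefore gives
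\begin{equation}\label{calib}
\sigma\big(\psi(P_2)-\psi(P_1)+\psi(P_4)-\psi(P_3)\big)\le\int_{\Oe}|\nabla\psi|\,e(u)+4\sigma C_0\operatorname{Lip}\psi .
\end{equation}

\begin{proposition}\label{lower}
$J(u)\ge2\sigma\lambda-C$, and $\I\subset\bigcup_SE_S(\rho_1)$ for a constant $\rho_1$.
\end{proposition}
\begin{proof}
Set $\mathcal P=\{P_1,P_3\}$. The first claim is \eqref{calib} with $\psi=\min\{\lambda,d(\cdot,\mathcal P)\}$.

Now let $z\in\overline{\Oe}$ lie outside the four ellipses $E_S(4\rho)$, and let $B=B_\rho(z)$. The function
\[
\psi=\min\{\lambda,\ d(\cdot,\mathcal P),\ d(\cdot,B)+d(B,\mathcal P)\}
\]
is $1$-Lipschitz, is constant on $B$, and vanishes on $\mathcal P$. For $i\in\{1,3\}$ and $j\in\{2,4\}$ the segment $[P_i,P_j]$ is a side, so $d(P_j,B)+d(B,P_i)\ge\lambda$. Hence $\psi(P_2)=\psi(P_4)=\lambda$, and \eqref{calib} gives $J(u)-J_B(u)\ge2\sigma\lambda-C$. By Proposition \ref{upper}, $J_B(u)\le C$ with $C$ independent of $\rho$. If $\rho$ is a large constant, Lemma \ref{clear} shows that $z\notin\I$.
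\end{proof}

This proves \eqref{energy}. For a side $S$ we define the excess of a section by
\[
X(s)=|J(v(s,\cdot))-\sigma|+\int|v_s(s,t)|^2dt,\qquad\hat s\ge r_0.
\]

\begin{proposition}\label{dich}
There is $b\in\{a_-,a_+\}$ with the following properties. Call the horizontal sides \emph{active} if $b=a_-$, and the vertical sides active if $b=a_+$. Let $\Lambda$ be the length of the active sides. Let $u_0=b$ in $\bar R$ and $u_0=a_-$ elsewhere.
\begin{itemize}
\item[\emph{(i)}] $\Lambda\le\lambda+C$.
\item[\emph{(ii)}] The energy of $u$ outside the two active sets $Q_S$ is at most $C$, and $\int_{\hat s\ge r_0}X(s)ds\le C$ for each active side.
\item[\emph{(iii)}] For a constant $\rho_2$, the two active ellipses $E_S(\rho_2)$ contain $\I$, and $|u-u_0|\le\delta$ outside them.
\end{itemize}
\end{proposition}
\begin{proof}
1. Let $z\in\Oe\setminus\bar R$ lie outside the four ellipses $E_S(\rho_1)$, and let $z'$ be its projection on $\bar R$. Along the ray from $z$ in the direction $z-z'$ the distances from all corners increase. So the ray avoids the ellipses, and it reaches $\partial\Oe$ at a point where $u=a_-$. Hence $|u(z)-a_-|\le\delta$.

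Next remove from $R$ the four rhombi $\{|t|<\kappa\hat s\}$ and the discs of radius $r_0$ about the corners. What remains is connected. By \eqref{thin} it avoids the ellipses if $r_0$ is large, so on it $u$ is within $\delta$ of one well $b$. For large $r_0$ a point of $Q_S$ with $|t|=\kappa\hat s$ also has distance at least $c\hat s$ from all the ellipses. Fix such an $r_0$. Lemma \ref{decay} gives
\begin{equation}\label{slope}
|v-a|+|\nabla v|\le Ce^{-k\hat s}\qquad\text{on }Q_S\cap\{|t|=\kappa\hat s\},
\end{equation}
where $a=b$ inside $R$ and $a=a_-$ outside $R$.

2. By \eqref{metric} and \eqref{slope}, a section of $Q_S$ has action at least $d_W(b,a_+)-Ce^{-k\hat s}$ if $S$ is horizontal, and at least $d_W(b,a_-)-Ce^{-k\hat s}$ if $S$ is vertical. Integrating,
\[
2L\,d_W(b,a_+)+2H\,d_W(b,a_-)-C\le J(u)\le2\sigma\lambda+C.
\]
If $b\ne a_-$, then $d_W(b,a_-)\ge\sigma$. So $L\,d_W(b,a_+)\le C$, and $b=a_+$ for small $\eps$. In both cases the left side is $2\sigma\Lambda-C$, which proves (i). This lower bound uses only the actions of the sections of the active sets $Q_S$, each of which is at least $\sigma-Ce^{-k\hat s}$. Comparison with the upper bound gives (ii).

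3. A point of an inactive ellipse $E_S(\rho_1)$ at distance $r$ from the corners has distance at least $cr-C$ from the active sets $Q_S$. By (ii) and Lemma \ref{clear}, it is not in $\I$ if $r$ exceeds a large constant. So $\I$ lies in the active ellipses $E_S(\rho_2)$ for large $\rho_2$. The complement of these two ellipses in $\bar R$ is connected, and outside $\bar R$ the ray argument of Step 1 applies. This proves (iii).
\end{proof}

The choices $b=a_-$ and $b=a_+$ correspond to cases (B) and (I). Part (i) gives the inequalities between $l$ and $h$ in Theorem \ref{T2}. Part (ii) gives the bounds for $\int|u_x|^2$ and $\int|u_y|^2$, which are invariant under stretching.

\subsection{The structure inside the domain}
From now on $S$ is an active side. If it is horizontal, we extend $v$ by $a_+$ to $-\kappa\hat s\le t<0$. In both cases the section $v(s,\cdot)$ runs from near $a_+$ to near $a_-$. So for $\hat s\ge r_0$ we can choose $f(s)$, with $|f(s)|\le\kappa\hat s$, such that $d(v(s,f(s)),A)>\delta$. By \eqref{thin}, $|f(s)|\le C\sqrt{\hat s}$. We first show that the layer has bounded width.

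\begin{proposition}\label{width}
$|v(s,t)-\bar a(t-f(s))|+|\nabla v(s,t)|\le Ce^{-k|t-f(s)|}$ in $Q_S$.
\end{proposition}
\begin{proof}
1. Let $\eta',t_*$ correspond to $\eta=\delta/2$ in Lemma \ref{oneD}, and let $r_1$ be a large constant. Call $s$ \emph{good} if $\hat s\ge r_1$ and $X(s)\le\eta'$. By \eqref{slope} and Lemma \ref{oneD}, for good $s$ we have
\begin{equation}\label{good}
|v(s,t)-\bar a(t-f(s))|\le\delta/2\qquad\text{if }|t-f(s)|\ge2t_*.
\end{equation}

2. Since $\int X\le C$, for each $s_0$ with $\hat s_0\ge r_1+C$ there are good values $s_1<s_0-1$ and $s_2>s_0+1$ with $s_2-s_1\le C$. Let $Z$ be the set of $t$, $|t|\le\kappa\hat s_0/2$, for which the oscillation of $v(\cdot,t)$ on $[s_1,s_2]$ exceeds $\delta/2$. For $t\in Z$ we have $\int_{s_1}^{s_2}|v_s|^2ds\ge c$. Hence $Z$ has measure at most $C$.

By \eqref{good}, every $t$ between $f(s_1)$ and $f(s_2)$ that is at distance at least $2t_*$ from both belongs to $Z$. So $|f(s_1)-f(s_2)|\le C$. The constants in this step do not depend on $r_1$. If $r_1$ is large, we can therefore find $t_\pm\notin Z$ with $|t_\pm|\le\kappa\hat s_0/2$ and
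\[
2t_*\le\pm(t_\pm-f(s_i))\le C,\qquad i=1,2.
\]

3. We have $|v-a_-|\le\delta$ on the boundary of $\{s_1<s<s_2,\ t_+<t<\kappa\hat s\}$. By Lemma \ref{cut} the same holds inside. Likewise $|v-a_+|\le\delta$ in the part of $Q_S$ with $s_1<s<s_2$ and $t<t_-$.

Thus, for $|s-s_0|\le1$, the points of $\I\cap Q_S$ satisfy $|t-f(s_0)|\le C$. In particular $|f(s)-f(s_0)|\le C$. These bounds are trivial when $\hat s_0$ is bounded. The rest of $\I$ lies near the corners or in the other active ellipse, at distance at least $c\hat s-C$ from $(s,t)\in Q_S$. It follows that $d((s,t),\I)\ge c|t-f(s)|-C$ in $Q_S$, and Lemma \ref{decay} concludes the proof.
\end{proof}

The stress tensor of $v$ has components
\[
T_{11}=\tfrac12|v_t|^2-\tfrac12|v_s|^2+W(v),\qquad T_{12}=-v_s\cdot v_t,\qquad T_{22}=\tfrac12|v_s|^2-\tfrac12|v_t|^2+W(v).
\]
The equation $\Delta v=W_u(v)$ gives $\partial_sT_{11}+\partial_tT_{12}=0$ and $\partial_sT_{12}+\partial_tT_{22}=0$. For $s\in[0,\Lambda]$ set $q(s)=|v_t(s,0^+)|$ if $S$ is horizontal, and $q=0$ if $S$ is vertical.

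\begin{proposition}\label{moment}
There is $F\in C^2([0,\Lambda])$ such that
\begin{equation}\label{ODE}
-F''=\frac{q^2}{2\sigma},\qquad|F(0)|+|F(\Lambda)|\le C,\qquad |F(s)-f(s)|\le C\quad\text{for }\hat s\ge r_0.
\end{equation}
Moreover, for $\hat s\ge r_0$ and every $D\in\R$,
\begin{equation}\label{centre}
\int(t-D)T_{11}(s,t)\,dt=\sigma(F(s)-D)+O\Big(\frac{1+|D|}{\hat s}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Set $\Pi(s)=\int T_{11}dt$, $\Xi(s)=\int T_{12}dt$ and $\mathcal M(s)=\int tT_{11}dt$. We differentiate and use the conservation laws. By \eqref{slope}, the terms coming from $|t|=\kappa\hat s$ are exponentially small. If $S$ is horizontal, then $T_{12}=0$ and $T_{22}=-q^2/2$ at $t=0$. So for almost every $s$ with $\hat s\ge r_0$,
\[
\Pi'=O(e^{-k\hat s}),\qquad \Xi'=-\tfrac12q^2+O(e^{-k\hat s}),\qquad\mathcal M'=\Xi+O(e^{-k\hat s}).
\]
Let $F$ solve $\sigma F''=-q^2/2$, with $\sigma F=\mathcal M$ and $\sigma F'=\Xi$ at $s=\Lambda/2$. Integration from the midpoint gives
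\[
|\Pi-\Pi(\Lambda/2)|+|\sigma F'-\Xi|+|\sigma F-\mathcal M|\le Ce^{-k\hat s}.
\]
Since $|\Pi-\sigma|\le X$ and $\int X\le C$, we get $|\Pi(\Lambda/2)-\sigma|\le C/\Lambda$. Hence $|\Pi(s)-\sigma|\le C/\hat s$, and \eqref{centre} follows.

Take $D=f(s)$ in \eqref{centre}. The left side is bounded by Proposition \ref{width}, so $|F-f|\le C$. Finally, $F$ and $F'$ are bounded at $\hat s=r_0$ and $q$ is bounded. So $F(0)$ and $F(\Lambda)$ are bounded.
\end{proof}

\subsection{The internal layer case}
If $S$ is vertical, \eqref{ODE} shows that $F$ is affine and bounded. Hence Proposition \ref{width} holds with $0$ in place of $f$. Together with Proposition \ref{dich}(iii), this shows that $\I$ lies within bounded distance of the vertical sides, and that $|u-u_\Gamma|\le\delta$ farther away. Lemma \ref{decay} gives \eqref{point}. This completes the proof of Theorem \ref{T2} in case (I).

\subsection{The boundary layer case}
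Let $S$ be horizontal. Then $f>0$, and $F$ is concave with $F\ge-C$. For $\mu,\gamma>0$ the function
\begin{equation}\label{Phi}
\Phi_{\mu,\gamma}(s)=\frac1\mu\ln\Big(\frac{\gamma\Lambda}\pi\sin\frac{\pi s}\Lambda\Big)\qquad\text{solves}\qquad-\Phi''=\frac{\gamma^2}\mu e^{-2\mu\Phi}=\frac{\pi^2}{\mu\Lambda^2\sin^2(\pi s/\Lambda)}.
\end{equation}
Note that $\frac2\pi\hat s\le\frac\Lambda\pi\sin\frac{\pi s}\Lambda\le\hat s$.

\begin{proposition}\label{logs}
$c\ln(1+\hat s)-C\le F(s)\le C\ln(2+\hat s)$ on $[0,\Lambda]$.
\end{proposition}
\begin{proof}
For bounded $\hat s$ there is nothing to prove.

1. Proposition \ref{width} gives $q\le Ce^{-kF}$, so $-F''\le C_1e^{-2kF}$ for $\hat s\ge r_0$. Choose a constant $\gamma'$ so large that $\gamma'^2\ge kC_1$ and $\Phi:=\Phi_{k,\gamma'}\ge F$ at $\hat s=r_0$. At a positive interior maximum of $F-\Phi$ we would have
\[
-\Phi''\le-F''\le C_1e^{-2kF}<C_1e^{-2k\Phi}\le-\Phi''.
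\]
Hence $F\le\Phi$ for $\hat s\ge r_0$, which is the upper bound.

2. Fix $s$, and set $w=v(s,\cdot)$ and $G=|w'|-\sqrt{2W(w)}$. By \eqref{slope},
\[
\frac12\int G^2dt=J(w)-\int\sqrt{2W(w)}|w'|dt\le X(s)+Ce^{-k\hat s}.
\]
Choose $\beta$ with $\sqrt{2W(p)}\le\beta|p-a_+|$ for $|p|\le M$. Then $|w'|\le\beta|w-a_+|+|G|$ and $w(0)=a_+$. Gronwall's lemma gives
\[
\delta\le|w(f(s))-a_+|\le\int_0^{f(s)}e^{\beta(f(s)-t)}|G|dt\le Ce^{\beta f(s)}\|G\|_{L^2}.
\]
Therefore $e^{-2\beta F}\le C(X+e^{-k\hat s})$, and $\int_{\hat s\ge r_0}e^{-2\beta F}ds\le C$. By concavity, $F\le F(s)$ on at least one of the intervals $(0,s)$ and $(s,\Lambda)$. So $(\hat s-r_0)e^{-2\beta F(s)}\le C$, which is the lower bound.
\end{proof}

Subtract from $F$ the bounded affine function that has the same values at $0$ and $\Lambda$. In the original variables the result is the function $f_0$, or $f_h$, of Theorem \ref{T2}, and Proposition \ref{logs} gives \eqref{log}. As in \S4.4, Propositions \ref{dich}(iii), \ref{width} and \ref{moment} show that $\I$ lies within bounded distance of $\Gamma$ and that $|u-u_\Gamma|\le\delta$ farther away. Lemma \ref{decay} gives \eqref{point}. This completes the proof of Theorem \ref{T2}.

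\begin{remark}\label{square}
The constants in the proof remain valid if $\Omega$ is kept and $l$ is replaced by any $l'\in[l/2,l]$. Let $l=h$, and take data that satisfy $\mathbf h_3$ with $l'=l-N\eps$ in place of $l$. They also satisfy $\mathbf h_3$ for $l$, with $C_0+N$ in place of $C_0$. For large $N$ the inequality $h\le l'+C\eps$ fails, so all minimizers are of type (B). Thus the two types need not coexist as global minimizers when $l=h$. The minimal energy is then at most $2\sigma l-(2\sigma N-C)\eps$, so the order of the error in \eqref{energy} cannot be improved.
\end{remark}

\subsection{On the profile and the thickness of the layers}
In this section the minimal connection is unique up to translations, and $\int t|U'|^2dt=0$. The symbol $o(1)$ refers to $\hat s\to\infty$, uniformly in $\eps$ and $u$. In both cases $F$ is concave and $-C\le F\le C\ln(2+\hat s)$. Hence
\begin{equation}\label{Fprime}
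|F'(s)|\le C\,\frac{\ln(2+\hat s)}{\hat s}.
\end{equation}
The next proof contains a simple instance of the rigidity of two-phase planar minimizers; compare \cite{SS}.

\begin{lemma}\label{profile}
$v(s,t)=U(t-F(s))+o(1)$ in $Q_S$.
\end{lemma}
\begin{proof}
Take a sequence of minimizers and points $s_j$ with $\hat s_j\to\infty$. If $S$ is horizontal, then $F(s_j)\to\infty$. Along a subsequence, $v(s_j+s,F(s_j)+t)$ converges in $C^1_{\rm loc}(\R^2)$ to a map $V$ that is minimizing under compactly supported perturbations. By Proposition \ref{width} and \eqref{Fprime}, $|V-\bar a(t)|+|\nabla V|\le Ce^{-k|t|}$, and it suffices to prove that $V(s,t)=U(t)$. Passing to the limit in $\int X\le C$ and in \eqref{centre}, we obtain
\[
\int_\R X_V(s)ds<\infty,\qquad\int_\R t\,T_{11}[V](s,t)\,dt=0\quad\text{for all }s,
\]
where $X_V(s)=J(V(s,\cdot))-\sigma+\frac12\int_\R|V_s|^2dt\ge0$.

Choose $s_i^\pm\to\pm\infty$ with $X_V(s_i^\pm)\to0$. By elliptic estimates and the uniform decay, the sections $V(s_i^\pm,\cdot)$ subconverge in $H^1$ to paths of action $\sigma$, that is, to translates of $U$. The vanishing of the moment shows that both limits are $U$ itself.

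In the strip $s_i^-<s<s_i^+$, compare $V$ with the map equal to $U(t)$, joined linearly in $s$ to $V(s_i^\pm,\cdot)$ over intervals of length $1$. The exponential decay allows this comparison. It gives $\int_{s_i^-}^{s_i^+}X_V\,ds\to0$. So $X_V\equiv0$, $V_s\equiv0$ and $V=U$.
\end{proof}

For a vertical side $F$ is affine and bounded. So Lemma \ref{profile}, with \eqref{point} outside $Q_S$, proves Theorem \ref{T3}(i). For the rest of this section $S$ is horizontal and the hypotheses of Theorem \ref{T3}(ii) hold. The task is to compute the right side of \eqref{ODE}.

\begin{lemma}\label{flux}
$v_t(s,0)=2\mu\xi e^{-\mu F(s)}+o\big(e^{-\mu F(s)}+1/\hat s\big)$.
\end{lemma}
\begin{proof}
1. We argue along a sequence of minimizers and points $s_0$ with $r=\hat s_0\to\infty$, passing to subsequences when needed. Set
\[
D=F(s_0),\qquad\ell=\ln^2r,\qquad\varrho=e^{-\mu D}+\frac1r,\qquad w(s,t)=v(s_0+s,t)-U(t-D).
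\]
We consider $w$ on $\mathcal R=[-\ell,\ell]\times[0,\ell]$. We have $c\ln r\le D\le C\ln r$, and \eqref{Fprime} gives $|F(s_0+s)-D|\le C\ln^3r/r$ for $|s|\le\ell$. By Lemma \ref{profile} and Proposition \ref{width},
\[
\max_{\mathcal R}|w|\to0,\qquad|w|+|\nabla w|\le Ce^{-k|t-D|}.
\]
Moreover
\[
\Delta w=\mathcal Bw,\qquad\mathcal B=\int_0^1W_{uu}(U(t-D)+\theta w)d\theta,\qquad w(s,0)=-(\xi+o(1))e^{-\mu D},
\]
by \eqref{tail}, and $w(s,0)$ does not depend on $s$.

Let $\omega$ be the maximum of $|w|$ on $\mathcal R\cap\{|s|\le\ell/2\}$, and let $\mu_1^2$ be the smallest eigenvalue of $W_{uu}(a_+)$. We claim that
\begin{equation}\label{claim}
\omega e^{-\mu_1D}=o(\varrho).
\end{equation}
Under (a) this is clear, since $\mu_1=\mu$ and $\omega\to0$. Under (b) we prove in Steps 2 and 3 that $\omega\le C\varrho\ln^3r$. This suffices, because $e^{-\mu_1D}\le r^{-c}$.

2. Suppose that $\omega/(\varrho\ln^3r)\to\infty$. Set $\nu=(\ln r)^{-1/2}$, and let $(\bar s,\bar t)$ maximize $|w(s,t)|e^{-\nu(|s|-\ell/2)^+}$ over $\mathcal R$. Put $\bar\omega=|w(\bar s,\bar t)|\ge\omega$. Since $\omega\ge1/r$, we have $|\bar s|\le3\ell/4$ and $\bar t\le\ell/4$. Also
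\[
|w(s,t)|\le\bar\omega e^{\nu|s-\bar s|}\qquad\text{in }\mathcal R.
\]
If $|\bar t-D|\to\infty$, then $w(\bar s+\cdot,\bar t+\cdot)/\bar\omega$ converges to a solution of $\Delta Z=W_{uu}(a_\pm)Z$, either in the plane or in a half plane with zero boundary values. It satisfies $|Z|\le1=|Z(0,0)|$. This is impossible because $\Delta|Z|^2\ge c|Z|^2$.

Hence $\bar t-D$ stays bounded, and $w(\bar s+\cdot,D+\cdot)/\bar\omega$ converges to a bounded solution $Z\not\equiv0$ of $\Delta Z=W_{uu}(U(t))Z$ in $\R^2$. We recall the standard argument that identifies $Z$. By the maximum principle, $Z$ and its derivatives decay exponentially in $|t|$, uniformly in $s$. The operator $-\partial_t^2+W_{uu}(U)$ is nonnegative, and its essential spectrum is bounded away from $0$. By (b) it is coercive on the orthogonal complement of $U'$. Write $Z=\phi(s)U'+Z^\perp$, with $Z^\perp(s,\cdot)$ orthogonal to $U'$. Then $\phi''=0$ and $\frac{d^2}{ds^2}\|Z^\perp\|_{L^2}^2\ge c\|Z^\perp\|_{L^2}^2$. Boundedness gives $Z=\phi U'$ with a constant $\phi\ne0$.

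3. On the segment $s=\bar s$, $0\le t\le\ell/2$, elliptic estimates give
\[
|w|+|\nabla w|\le C\min\{\bar\omega,e^{-k|t-D|}\}.
\]
Since $\frac12|U'|^2=W(U)$ and $U''=W_u(U)$, we have there, with $U=U(t-D)$,
\[
T_{11}=|U'|^2+\partial_t(U'\cdot w)+O(|w|^2+|\nabla w|^2).
\]
Multiply by $t-D$ and integrate over $[0,\ell/2]$.
\begin{itemize}
\item The left side is $O(\ln^3r/r)$, by \eqref{centre} and the decay for $t>\ell/2$.
\item The first term on the right gives $O(De^{-2\mu D}+1/r)$, by the normalization of $U$ and \eqref{tail}.
\item The second gives $-\int U'\cdot w\,dt+O(De^{-2\mu D}+1/r)$.
\item The third gives $O(\bar\omega^{3/2})$.
\end{itemize}
Thus $\int_0^{\ell/2}U'\cdot w(\bar s,t)\,dt=o(\bar\omega)$. Dividing by $\bar\omega$ and using dominated convergence, we get $\phi\sigma=0$. This contradiction proves \eqref{claim}.

4. Since $W\in C^{2,\alpha}$, there are $\beta,C_1>0$ such that $\mathcal B\ge(\mu_1^2-C_1e^{\beta(t-D)})\,\mathrm{Id}$ for $t\le D$. Hence, in the weak sense,
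\[
\Delta|w|\ge(\mu_1^2-C_1e^{\beta(t-D)})|w|.
\]
Set $C_2=C_1/\beta^2$, and fix $t_1$ with $C_1e^{-\beta t_1}\le\mu_1^2/2$ and $C_2e^{-\beta t_1}\le1/2$. In $\{|s|<\ell/2,\ 0<t<D-t_1\}$ each of the three terms of
\[
Ce^{-\mu D}+2\omega e^{\mu_1t_1}\Big(e^{\mu_1(t-D)}-C_2e^{(\mu_1+\beta)(t-D)}\Big)+\omega\,\frac{\cosh(\mu_1s/2)}{\cosh(\mu_1\ell/4)}
\]
is a nonnegative supersolution. They dominate $|w|$ on the bottom, the top and the lateral sides respectively. So their sum dominates $|w|$.

By \eqref{claim}, $|w|\le(C+o(1))\varrho$ on each compact subset of $\{t\ge0\}$, with $C$ independent of the subset. Therefore $w/\varrho$ converges locally in $C^1$, up to $t=0$, to a bounded solution of
\[
\Delta Z=W_{uu}(a_+)Z\quad\text{for }t>0,\qquad Z(s,0)=-\vartheta\xi,\qquad\vartheta=\lim e^{-\mu D}/\varrho .
\]
The only bounded solution is $Z=-\vartheta\xi e^{-\mu t}$. Hence $w_t(0,0)=\mu\xi e^{-\mu D}+o(\varrho)$. Adding $U'(-D)=\mu(\xi+o(1))e^{-\mu D}$ concludes the proof.
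\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $\Phi=\Phi_{\mu,\gamma}$, with $\gamma$ as in the theorem, and let $Y=F-\Phi$. By \eqref{ODE} and Lemma \ref{flux},
\[
-F''=\frac{\gamma^2}\mu e^{-2\mu F}+o(e^{-2\mu F}+\hat s^{-2}).
\]
By \eqref{Phi}, $|\Phi''|$ is comparable to $\hat s^{-2}$, and
\[
Y''=|\Phi''|\Big(1-e^{-2\mu Y}+o(1)\,(1+e^{-2\mu Y})\Big).
\]
So for each $\eta>0$ there are $r,c_\eta>0$ such that
\begin{equation}\label{convex}
\hat s\ge r,\ |Y|\ge\eta\quad\Longrightarrow\quad\operatorname{sgn}(Y)\,Y''\ge c_\eta\hat s^{-2}.
\end{equation}
By Proposition \ref{logs}, $|Y|\le N:=C\ln(2+r)$ at $\hat s=r$. Choose $\nu>0$ with $2N\nu(\nu+1)<c_\eta$, and set
\[
\chi(s)=N\Big(\frac{r^\nu}{s^\nu}+\frac{r^\nu}{(\Lambda-s)^\nu}\Big).
\]
Then $\chi''<c_\eta\hat s^{-2}$ for $\hat s\ge r$. By \eqref{convex}, $|Y|-\eta-\chi$ has no positive maximum in $\{\hat s>r\}$, and it is negative at $\hat s=r$. Hence $|Y|\le\eta+2N(r/\hat s)^\nu$ for $\hat s\ge r$. Since $\eta$ is arbitrary, $F=\Phi+o(1)$.

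Now $f_*(x)=\eps\Phi(x/\eps)$. The formula for $u$ follows from Lemma \ref{profile} in $Q_S$ and from \eqref{point} outside $Q_S$. The formula for $u_y(x,0)$ follows from Lemma \ref{flux}, since $2\mu|\xi|/\gamma=\sqrt{2\sigma/\mu}$.
\end{proof}

\subsection{Local minimizers}
\begin{proof}[Proof of Theorem \ref{T4}]
1. Choose either pair of opposite sides, of length $\Lambda$, and call them active. Fix $\rho_*>0$ with $\rho_*\le\rho_0$ and $7\rho_*\le\min\{l,h\}$. Let $\mathcal N_j$ be the $j\rho_*/\eps$-neighborhood of the active sides. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $[0,\delta/2]$, $\theta(\frac34\delta)>0$ and $\theta=1$ on $[\delta,\infty)$. For a large constant $N$, let $u$ minimize
\[
\tilde J(u)=J(u)+N\int_{\Oe\setminus\mathcal N_1}\theta(d(u,A))
\]
with datum $g$. The test map of Proposition \ref{upper} is not penalized, so $\tilde J(u)\le2\sigma\Lambda+C$ with $C$ independent of $N$.

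The penalty does not increase under the projection onto $\bar B_M$ or under the map $\Psi$ of Lemma \ref{cut}, and it is radially nondecreasing near each well. So $|u|\le M$, and the $C^{1,\alpha}$ bound and Lemmas \ref{cut}, \ref{decay} and \ref{clear} hold for $u$, with constants that may depend on $N$.

2. For discs disjoint from $\mathcal N_1$, the proof of Lemma \ref{clear} works with $\tilde J$ in place of $J$ and $w_0+N\theta(\frac34\delta)$ in place of $w_0$. The corresponding constant $c_0$ tends to infinity with $N$. Since $\tilde J(u)\le C/\eps$, we can fix $N$ so that the lemma applies to $B_{\rho_*/\eps}(z)$ for every $z\notin\mathcal N_2$. Hence $\I\subset\mathcal N_2$. By Lemma \ref{decay}, the energy outside $\mathcal N_3$ is bounded.

3. Let $z\in\mathcal N_2\cap\overline{\Oe}$ lie outside the two active ellipses $E_S(4\rho)$, and let $B=B_\rho(z)$. Each active side has one end $P$ in $\{P_1,P_3\}$. On the component of $\mathcal N_3$ containing that side, set
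\[
\psi=\min\{\Lambda,\ |\cdot-P|,\ d(\cdot,B)+d(B,P)\}.
\]
The two components are at distance at least $\rho_*/\eps$. So $\psi$ extends to $\R^2$ with a Lipschitz constant independent of $\eps$ and $\rho$. By \eqref{calib} and Step 2, $J(u)-J_B(u)\ge2\sigma\Lambda-C$, and so $J_B(u)\le C$. As in Proposition \ref{lower}, we conclude that $\I$ lies in the two active ellipses $E_S(\rho_1)$, for some constant $\rho_1$.

4. By Lemma \ref{decay}, $d(u,A)\le\delta/4$ outside $\mathcal N_1$ for small $\eps$. So $u$ solves the original equation, and it minimizes $J$ among the admissible maps with $d(\cdot,A)\le\delta/2$ outside $\mathcal N_1$. In particular it is a local minimizer in $L^\infty$.

The complement of the two ellipses in $\bar R$ is connected and contains the midpoints of the inactive sides. If these sides are horizontal, then $u=a_+$ at their midpoints. If they are vertical, the ray argument in Proposition \ref{dich} shows that $u$ is within $\delta$ of $a_-$ there. So Proposition \ref{dich}(iii) and \eqref{slope} hold, with the well $b$ that corresponds to the chosen pair. The sections of the active sets $Q_S$ and the bound $J(u)\le2\sigma\Lambda+C$ then give Proposition \ref{dich}(ii) and $J(u)=2\sigma\Lambda+O(1)$.

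In \S\S4.3--4.6 we used only these facts, Lemmas \ref{cut}--\ref{oneD}, and minimality under perturbations supported in $\mathcal N_1$. All the conclusions of those sections therefore hold for $u$.
\end{proof}

\end{document}
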